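\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\rot}{\operatorname{rot}}
\begin{document}
\title{\Large Landau criterion and Bogomol'nyi equation for Yang--Mills--Higgs vacua of infinite energy.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We apply Landau's superfluidity criterion to static $SU(2)$ Yang--Mills--Higgs fields in the BPS limit. No bound on the energy and no symmetry is assumed, and the Higgs field may grow like $|x|^\gamma$ with $\gamma<1/2$.

We prove that every stable solution tends in the mean to a uniform Abelian magnetic field. The strength of this field is at most $\sup|\Phi|^2$, and this critical value is sharp.

We then show that the Bogomol'nyi equation is equivalent to each of two conditions: no local excitation lowers the energy; or the solution is stable and its energy in a ball of radius $R$ is $o(R^3)$. The last growth condition is optimal.
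\end{abstract}

\tableofcontents

\section{Introduction.}

In Refs.~\cite{L1,L2} Lantsman proposed that the vacuum of the Minkowskian Yang--Mills--Higgs (YMH) model with BPS monopoles is a superfluid. The Bogomol'nyi equation \cite{Bog}
\begin{equation}\label{bog}
B=\pm D\Phi
\end{equation}
is read there as a potentiality condition, and the magnetic field $B$ as the counterpart of the critical velocity in helium~II. The argument of \cite{L1} rests on the resemblance between (\ref{bog}) and the formula for a potential flow. It neither computes a critical value nor shows that superfluidity forces (\ref{bog}).

In Landau's theory \cite{Lan} a flow is superfluid as long as no excitation lowers its energy. We apply this criterion literally. A flow that fills space has infinite energy, so finite energy must not be assumed.

\medskip
We work in the Weyl gauge $A_0=0$ and in the BPS limit $\lambda=0$, and scale the coupling $g$ to $1$. The static energy in a region $\Omega$ is
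\[
E(\Omega)=\frac12\int_\Omega\big(|B|^2+|D\Phi|^2\big)\,d^3x .
\]
Let $U_R(x)$ be the ball of radius $R$ about $x$, and $U_R=U_R(0)$. A \emph{vacuum} will mean any smooth static solution $(A,\Phi)$ of the YMH equations on $\R^3$. We call it
\begin{itemize}
\item \emph{stable} if the second variation of $E$ is non-negative for all compactly supported perturbations;
\item \emph{absolutely stable} if no smooth compactly supported perturbation, of any size, lowers $E$;
\item \emph{at rest} if $\liminf_{R\to\infty}R^{-3}E(U_R)=0$.
\end{itemize}
Put $\sigma=\Phi/|\Phi|$. At zeros of $\Phi$, let $\sigma$ be any fixed unit vector.

\medskip\noindent
{\bf Theorem.} \emph{Let a vacuum satisfy
\begin{equation}\label{growth}
|\Phi(x)|\le C_0(1+|x|)^\gamma,\qquad 0\le\gamma<1/2,
\end{equation}
and put $a=\sup|\Phi|\in[0,\infty]$.}

(I) \emph{If the vacuum is stable, there is a unique constant vector $\beta\in\R^3$ such that, for every $\eta\in(\gamma,1/2)$,
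\begin{equation}\label{asym}
\int_{U_R}\big(|B-\beta\sigma|^2+|D\Phi|^2\big)\,d^3x=O(R^{1+2\eta}),\qquad R\to\infty .
\end{equation}}

(II) \emph{This vector obeys $|\beta|\le a^2$. Every pair $(a,\beta)$ with $|\beta|\le a^2<\infty$ is realized by a stable vacuum.}

(III) \emph{The following are equivalent:}
\begin{itemize}
\item[(a)] \emph{the Bogomol'nyi equation (\ref{bog}) holds on $\R^3$ with a fixed sign;}
\item[(b)] \emph{the vacuum is absolutely stable;}
\item[(c)] \emph{the vacuum is stable and at rest.}
\end{itemize}

Condition (\ref{growth}) covers all bounded Higgs fields. It also covers the periodic monopoles of \cite{CK}, whose Higgs field grows logarithmically. By (II) there are stable vacua violating (\ref{bog}) with $E(U_R)\sim cR^3$ and $c>0$ arbitrarily small. So the growth condition in (c) cannot be weakened.

\medskip
Let us recall what is known. The implication (a)$\Rightarrow$(b) is Bogomol'nyi's. The field equations have finite-energy solutions that violate (\ref{bog}) \cite{T82}. Taubes bounded their Morse index from below \cite{T83}, and for finite energy (c)$\Rightarrow$(a) is known. The test fields we use in the last step of this implication are those of Bourguignon and Lawson \cite{BL}. Stern \cite{St} extended their method to non-compact spaces under integrability hypotheses on the curvature, and used the curvature itself as a test field in three dimensions. Cutting off such test fields requires at most quadratic growth of the energy. Quadratic growth is also assumed in Badran's recent classification of stable Abelian Higgs fields \cite{Ba}. For the Allen--Cahn equation on $\R^3$, bounded stable solutions have recently been classified without a growth assumption \cite{LW}.

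The instability of an \emph{exactly uniform} field above the squared $W$ mass goes back to Nielsen and Olesen \cite{NO} and Ambj\o rn and Olesen \cite{AO}; see \cite{GS} for a rigorous electroweak version. To our knowledge, (I), the bound in (II) for arbitrary stable vacua, and the implications (b)$\Rightarrow$(a) and (c)$\Rightarrow$(a) for infinite energy are new. The main point is that we derive the growth of the energy from stability.

\medskip
In {\it Section 2} we prove (I). In {\it Section 3} we deduce (II) and (III).

\section{Stable vacua always approach a uniform magnetic field.}

We identify $su(2)$ with Euclidean $\R^3$, the bracket being the vector product. Put $D_i=\partial_i+[A_i,\cdot\,]$, $F_{ij}=\epsilon_{ijk}B_k$ and $P_i=D_i\Phi$. We write $F$ for the pair $(B,P)$, so that $|F|^2=|B|^2+|P|^2$. The field equations and Bianchi identities are
\begin{equation}\label{eom}
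D\cdot P=0,\quad D\times B=[P,\Phi],\qquad D\cdot B=0,\quad D\times P=[B,\Phi].
\end{equation}
In particular $\Delta|\Phi|^2=2|P|^2$.

Let Greek indices run from $1$ to $4$, and set $\cD_i=D_i$, $\cD_4=[\Phi,\cdot\,]$, $F_{i4}=-F_{4i}=P_i$. Then $[\cD_\mu,\cD_\nu]=[F_{\mu\nu},\cdot\,]$. Taking the covariant curl of the two curl equations in (\ref{eom}) gives
\begin{equation}\label{boch}
\cD^2B_i=\epsilon_{ijk}\big([B_j,B_k]+[P_j,P_k]\big),\qquad \cD^2P_i=2\epsilon_{ijk}[B_j,P_k],
\end{equation}
where $\cD^2=\cD_\mu\cD_\mu$.

The second variation of $E$ in the direction $w=(\delta A_1,\delta A_2,\delta A_3,\delta\Phi)$ is
\begin{equation}\label{Q}
Q(w)=\int\Big(\frac12\sum_{\mu,\nu}|\cD_\mu w_\nu-\cD_\nu w_\mu|^2+\ip{F_{\mu\nu}}{[w_\mu,w_\nu]}\Big).
\end{equation}
Integration by parts gives
\begin{equation}\label{Qt}
\widetilde Q(w):=Q(w)+\int|\cD_\mu w_\mu|^2=\int\Big(|\cD w|^2+2\ip{F_{\mu\nu}}{[w_\mu,w_\nu]}\Big).
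\end{equation}
Thus $\widetilde Q\ge0$ for a stable vacuum. We shall also use the identity
\begin{equation}\label{cut}
\int|\cD(fX)|^2=\int\big(|\nabla f|^2|X|^2-f^2\ip{X}{\cD^2X}\big),\qquad f\in C_c^\infty(\R^3).
\end{equation}

\bigskip\noindent
{\bf A gradient estimate.} We first show that every stable vacuum satisfies
\begin{equation}\label{cacc}
\int f^2|DF|^2\le C\int\big(|\nabla f|^2|F|^2+f^2|[F,\Phi]|^2\big),\qquad f\in C_c^\infty(\R^3),
\end{equation}
with a universal constant $C$.

Put $d=\epsilon_{ijk}\ip{B_i}{[B_j,B_k]}$ and $t=\epsilon_{ijk}\ip{B_i}{[P_j,P_k]}$. By (\ref{boch}) and (\ref{cut}),
\begin{equation}\label{two}
\begin{split}
\int|\cD(fB)|^2&=\int\big(|\nabla f|^2|B|^2-f^2(d+t)\big),\\
\int|\cD(fP)|^2&=\int\big(|\nabla f|^2|P|^2-2f^2t\big).
\end{split}
\end{equation}
Stability gives $0\le\widetilde Q(fB,0)=\int\big(|\nabla f|^2|B|^2+f^2(d-t)\big)$. Hence
\[
\int|\cD(fB)|^2\le2\int|\nabla f|^2|B|^2-2\int f^2t .
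\]
It remains to bound $-\int f^2t$. For $w=(fP,0)$, Eqs.~(\ref{Qt}) and (\ref{two}) give
\[
\int|\nabla f|^2|P|^2=\int\Big(|D\times(fP)|^2+|D\cdot(fP)|^2+f^2|[P,\Phi]|^2+f^2t\Big).
\]
By (\ref{eom}), the first three terms on the right are bounded by the right-hand side of (\ref{cacc}). So is $-\int f^2t$, and (\ref{cacc}) follows.

\bigskip\noindent
{\bf Nearly uniform fields.} For a connection $A$ and a three-component $w$, put
\[
q_A(w)=\int\big(|Dw|^2+2\epsilon_{ijk}\ip{B_i}{[w_j,w_k]}\big).
\]
By (\ref{Qt}),
\begin{equation}\label{qq}
\widetilde Q(w,0)\le q_A(w)+\sup_{\operatorname{supp}w}|\Phi|^2\int|w|^2 .
\end{equation}
We need a version of the Nielsen--Olesen instability that survives perturbation.

\medskip\noindent
{\bf Lemma 1.} \emph{Let $h>h_0\ge0$. There are $\Lambda,\tau,\delta>0$ with the following property. If a smooth connection on a closed ball $U$ of radius $\Lambda$ satisfies
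\begin{equation}\label{near}
\int_U\big((|B|-h)^2+|DB|^2\big)\le\tau,
\end{equation}
then there are smooth $w,w'$, compactly supported in the interior of $U$, with
\[
q_A(w)+h_0\int|w|^2<0,\qquad \int_U|B(A+w')|^2\le\int_U|B(A)|^2-\delta .
\]}

\emph{Proof.} Consider first the uniform field
\begin{equation}\label{unif}
A^0=\tfrac h2(-x_2,x_1,0)\,e,\qquad B^0=(0,0,h)\,e,
\end{equation}
where $e\in su(2)$ is a constant unit vector. Identify $e^\perp$ with $\mathbb C$ so that $[e,\cdot\,]$ is multiplication by $i$. Take
\[
w^0=(\psi,-i\psi,0),\qquad \psi=\exp\big(-h(x_1^2+x_2^2)/4\big)\,\chi(x/\Lambda),
\]
with $\chi\in C_c^\infty(U_1)$ real and equal to $1$ near the origin. The curvature term in $q_{A^0}$ is $-2h\int|w^0|^2$. A Gaussian integral gives $\int|Dw^0|^2=(h+o(1))\int|w^0|^2$ as $\Lambda\to\infty$. So we can fix $\Lambda$ with $q_{A^0}(w^0)+h_0\int|w^0|^2<0$.

The field $A^0$ is critical for $\frac12\int|B|^2$. By (\ref{Qt}) with $\Phi=0$, its second variation along $w^0$ is negative. Hence for some small $s$ and some $\delta>0$, the perturbation $sw^0$ lowers $\int|B|^2$ by $2\delta$.

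Suppose that no $\tau$ works, and take counterexamples $A_n$ for which the integral in (\ref{near}) tends to $0$. The Kato and Sobolev inequalities bound $B_n$ in $L^6(U)$. Uhlenbeck's theorem \cite{Uh,We} states that connections with curvature bounded in $L^6(U)$ have a subsequence converging weakly in $W^{1,6}$ after $W^{2,6}$ gauge transformations. In particular $A_n\to A_\infty$ uniformly. Then $B_n$ is bounded in $H^1$ and, along a subsequence, converges in $L^2$ to the curvature $B_\infty$ of $A_\infty$. The limit satisfies $DB_\infty=0$ and $|B_\infty|=h$.

Commuting two derivatives shows that the components of $B_\infty$ commute. They are therefore constant multiples of one parallel unit section. After a rotation and a further $W^{2,6}$ gauge transformation, $A_\infty=A^0$.

The quantities $q_{A_n}(w^0)$ and $\int\big(|B(A_n+sw^0)|^2-|B_n|^2\big)$ converge to their values at $A^0$, since $A_n$ converges uniformly and $B_n$ converges in $L^2$. Transforming $w^0$ back and mollifying, we obtain admissible $w,w'$ for large $n$. This is a contradiction. $\square$

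\bigskip\noindent
{\bf A pointwise bound.} We now show that a stable vacuum cannot carry a strong field where the Higgs field is weak.

\medskip\noindent
{\bf Lemma 2.} \emph{Let a stable vacuum satisfy $|\Phi|\le1/r$ on $U_r(x)$. Then, with a universal constant $C$,
\[
\sup_{U_{r/2}(x)}|F|\le Cr^{-2},\qquad |P(x)|^2+r^2|DP(x)|^2\le Cr^{-3}\int_{U_r(x)}|P|^2 .
\]}

\emph{Proof.} We claim first that, on a cube $K$ of side $s$ where $|\Phi|\le1/s$,
\begin{equation}\label{poin}
\int_K|B|^2\le Cs^2\int_K|DB|^2+C/s .
\end{equation}
By scaling, let $s=1$. If (\ref{poin}) fails, there are stable vacua with $\int_K|B_n|^2>n\big(1+\int_K|DB_n|^2\big)$. Let $M_n$ be the mean of $|B_n|$ on $K$. The Kato and Poincar\'e inequalities give $M_n\to\infty$ and
\[
\int_K\big((|B_n|-M_n)^2+|DB_n|^2\big)=o(M_n^2).
\]
Take $\Lambda$ from Lemma 1 with $h=1$, $h_0=1/2$. A fixed fraction of $K$ can be filled with disjoint balls of radius $\Lambda M_n^{-1/2}$. On one of them, the mean of the last integrand is $o(M_n^2)$. Rescale this ball to radius $\Lambda$. This divides $B$, $DB$ and $\Phi$ by $M_n$, $M_n^{3/2}$ and $M_n^{1/2}$ respectively. For large $n$, (\ref{near}) holds and $|\Phi|^2\le1/2$. Lemma 1 and (\ref{qq}) then contradict stability, which proves (\ref{poin}).

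Now let $r=1$, $x=0$, and define the finite number
\[
N=\sup\Big\{s\int_{U_s(y)}|F|^2:\ U_{4s}(y)\subset U_1\Big\}.
\]
Fix such a ball $U_s(y)$. Testing $\Delta|\Phi|^2=2|P|^2$ with a cut-off gives $\int_{U_s(y)}|P|^2\le Cs$. For $\theta\le1/4$, cover $U_s(y)$ by at most $C\theta^{-3}$ non-overlapping cubes of side $\theta s$ contained in $U_{3s/2}(y)$. Summing (\ref{poin}) and applying (\ref{cacc}), we get
\[
s\int_{U_s(y)}|F|^2\le C\theta^2s\int_{U_{2s}(y)}|F|^2+C\theta^{-4}.
\]
The ball $U_{2s}(y)$ is covered by boundedly many balls of radius $s/4$ that are admissible in the definition of $N$. Thus $N\le C\theta^2N+C\theta^{-4}$, and a small fixed $\theta$ gives $N\le C$.

By (\ref{cacc}), $DF$ is now bounded in $L^2(U_{4/5})$, and so $F$ is bounded in $L^6(U_{4/5})$. Eq.~(\ref{boch}) gives $\Delta|F|\ge-C|F|^2$. Recall that a non-negative solution of $\Delta u\ge-Vu$, with $V$ bounded in $L^q$ for some $q>3/2$, is locally bounded by its $L^2$ norm \cite[Theorem~4.1]{HL}. Hence $|F|\le C$ on $U_{3/4}$.

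Finally, differentiate (\ref{boch}) using
\[
D^2D_jX=D_jD^2X+2[F_{ij},D_iX]+[[\Phi,P_j],X].
\]
This gives $|D^2DF|\le C(1+|DF|)$ on $U_{3/4}$, whence $|DF|\le C$ on $U_{1/2}$. On $U_{1/2}$ we then have $|D^2P|\le C|P|$ and $|D^2DP|\le C(|P|+|DP|)$. The first inequality bounds $\|DP\|_{L^2(U_{1/4})}$ by $C\|P\|_{L^2(U_{1/2})}$. The local boundedness theorem, applied to $|P|+|DP|$, finishes the proof. $\square$

\bigskip\noindent
{\bf The local Higgs scale.} For the rest of this section the vacuum is stable and obeys (\ref{growth}). If $\Phi\equiv0$, Lemma 2 with $r\to\infty$ gives $F=0$, and (I) holds with $\beta=0$. So let $\Phi\not\equiv0$.

The difficulty is that $\sigma$ is singular at the zeros of $\Phi$, and that $\Phi$ may be small on large regions. To deal with both, define $r=r(x)>0$ by
\[
r\cdot\sup_{U_r(x)}|\Phi|=1 .
\]
This equation has a unique solution, and the inclusion of balls shows that $r(x)$ is $1$-Lipschitz. By Lemma 2 and (\ref{growth}),
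\begin{equation}\label{rb}
|\Phi|\le1/r,\qquad|F|\le Cr^{-2},\qquad1/r(x)\le C(1+|x|)^\gamma .
\end{equation}

Given $\eta\in(\gamma,1/2)$, choose $\varepsilon\in(0,1/2)$ so that
\[
p=1+\varepsilon,\qquad k=\gamma p,\qquad k+\varepsilon=\eta .
\]
From now on constants may depend on $\varepsilon$, $\gamma$ and $C_0$. For $\epsilon_0>0$ a direct computation gives
\[
\Delta(|\Phi|^2+\epsilon_0^2)^{p/2}\ge p\varepsilon\,(|\Phi|^2+\epsilon_0^2)^{p/2-1}|P|^2 .
\]
Letting $\epsilon_0\to0$, we see that $\omega=\Delta|\Phi|^p$ is a non-negative measure, and that $\omega\ge p\varepsilon\,r(x)^{1-\varepsilon}|P|^2$ on $U_{r(x)}(x)$. Testing with a cut-off gives
\begin{equation}\label{om}
\omega(U_s(z))\le Cs\,(1+|z|+s)^k .
\end{equation}
Introduce the dimensionless quantity
\[
m(x)=r(x)^\varepsilon\,\omega\big(U_{2r(x)}(x)\big).
\]
Lemma 2 and the identity $[B,\Phi]=D\times P$ give
\begin{equation}\label{small}
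|P|\le Cr^{-2}m^{1/2},\qquad|[B,\Phi]|\le Cr^{-3}m^{1/2}.
\end{equation}

We claim also that $m$ is bounded below in the cores of the vacuum:
\begin{equation}\label{core}
r(x)|\Phi(x)|\le1/24\quad\Longrightarrow\quad m(x)\ge c>0 .
\end{equation}
Scale so that $r(x)=1$, and let $S(s)$ be the mean of $|\Phi|^p$ on the sphere of radius $s$ about $x$. This subharmonic function has supremum $1$ on $U_1(x)$, so the Poisson formula gives $S(2)\ge1/6$. Since $|\nabla|\Phi||\le C$ on $U_{1/2}(x)$, there is a universal $s_0>0$ with $S(s_0)\le1/12$. Therefore
\[
\frac1{12}\le S(2)-S(s_0)=\int_{s_0}^2\frac{\omega(U_s(x))}{4\pi s^2}\,ds\le\frac{m(x)}{4\pi s_0},
\]
which proves (\ref{core}).

\bigskip\noindent
{\bf The velocity field.} Let $\zeta$ be a fixed smooth function of $r|\Phi|$ with values in $[0,1]$, equal to $0$ for $r|\Phi|\le1/48$ and to $1$ for $r|\Phi|\ge1/24$. Define the gauge invariant, locally Lipschitz vector field
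\[
v_i=\zeta\,\ip{B_i}{\sigma}.
\]
We show that, almost everywhere,
\begin{equation}\label{divrot}
|\dv v|+|\rot v|\le Cr^{-3}m,\qquad|B-v\sigma|^2+|P|^2\le Cr^{-4}m .
\end{equation}

Let $B^\perp$ be the part of $B$ orthogonal to $\sigma$. Where $\zeta>0$, the bounds (\ref{small}) give
\[
|B^\perp|\le Cr^{-2}m^{1/2},\qquad|D\sigma|\le Cr^{-1}m^{1/2}.
\]
By (\ref{eom}), $D\cdot B=0$ and $\ip{D\times B}{\sigma}=0$. Also $D\sigma$ is orthogonal to $\sigma$. Hence
\[
\dv\ip{B}{\sigma}=\ip{B_i^\perp}{D_i\sigma},\qquad(\rot\ip{B}{\sigma})_i=\epsilon_{ijk}\ip{B_k^\perp}{D_j\sigma}.
\]
Both expressions are \emph{quadratic} in the small quantities, and so are at most $Cr^{-3}m$.

Where $\nabla\zeta\ne0$, we have $m\ge c$ by (\ref{core}), and $|\nabla\zeta|\le C(|\Phi|+r|P|)\le C/r$. Thus $|\nabla\zeta||B|\le Cr^{-3}m$. This proves the first bound in (\ref{divrot}). For the second, note that $B-v\sigma=B^\perp$ where $\zeta=1$. Elsewhere $m\ge c$, and (\ref{rb}) suffices.

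\medskip
By the definition of $m$,
\begin{equation}\label{I}
r^{-3}m\le CI(x),\qquad I(x):=\int|x-y|^{\varepsilon-3}\,d\omega(y).
\end{equation}
With $\Gamma=1/(4\pi|x|)$, form the Biot--Savart field
\[
v'(x)=\int\Big(-\nabla\Gamma(x-z)\,\dv v(z)+\nabla\Gamma(x-z)\times\rot v(z)\Big)\,d^3z .
\]
By (\ref{divrot}), (\ref{I}) and the composition formula for Riesz kernels, the integral of the absolute value of the integrand is at most $CJ(x)$, where
\[
J(x):=\int|x-y|^{\varepsilon-2}\,d\omega(y).
\]

Let $R\ge1$, and split $J=J_1+J_2$ into the contributions of $|y|<2R$ and $|y|\ge2R$. Dyadic summation of (\ref{om}) gives $J_2\le CR^{\eta-1}$ on $U_R$. Since $\varepsilon<1/2$, the composition formula and (\ref{om}) give
\[
\int_{\R^3}J_1^2=C\iint_{U_{2R}\times U_{2R}}|y-y'|^{2\varepsilon-1}\,d\omega(y)\,d\omega(y')\le CR^{1+k}\cdot R^{k+2\varepsilon}.
\]
The same splitting applies to $I$. Altogether,
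\begin{equation}\label{IJ}
\int_{U_R}J^2\le CR^{1+2\eta},\qquad\int_{U_R}I\le CR^{1+\eta}.
\end{equation}

Thus $v'$ is well defined and locally square integrable. In the sense of distributions,
\[
\Delta v'=\nabla\dv v-\rot\rot v=\Delta v ,
\]
so $v-v'$ is harmonic. By (\ref{rb}), $|v|\le C(1+|x|)^{2\gamma}$ with $2\gamma<1$. By (\ref{IJ}), the mean of $|v'|$ over $U_R$ tends to zero. Liouville's theorem shows that $v-v'$ is a constant vector $\beta$.

Finally, (\ref{rb}), (\ref{divrot}) and (\ref{I}) give
\[
|B-\beta\sigma|^2+|P|^2\le C\big((1+|x|)^\gamma I+J^2\big).
\]
Together with (\ref{IJ}), this yields (\ref{asym}). Two different vectors cannot both satisfy such a bound, since $1+2\eta<3$. So $\beta$ is unique and independent of $\eta$, and part (I) is proved.

\section{Superfluid properties of stable vacua: the critical field and the Bogomol'nyi equation.}

For a stable vacuum obeying (\ref{growth}), Eq.~(\ref{asym}) gives
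\begin{equation}\label{dens}
\lim_{R\to\infty}R^{-3}E(U_R)=\frac{2\pi}3|\beta|^2 .
\end{equation}
So such a vacuum is at rest exactly when $\beta=0$.

Since $|[F,\Phi]|\le|\Phi|\,(|B-\beta\sigma|+|P|)$, the estimates (\ref{cacc}) and (\ref{asym}) also give
\[
\int_{U_R}\big((|B|-|\beta|)^2+|DB|^2\big)=O(R^{1+2\gamma+2\eta})=o(R^3).
\]
Packing $U_R$ with equal balls, we obtain the following statement.
\begin{itemize}
\item[$(*)$] For any fixed $\Lambda,\tau>0$ and all large $R$, the ball $U_R$ contains at least $c_\Lambda R^3$ disjoint balls of radius $\Lambda$ on which (\ref{near}) holds with $h=|\beta|$. Here $c_\Lambda>0$.
\end{itemize}

\bigskip\noindent
{\bf The critical field.} Suppose that $|\beta|>a^2$. Apply Lemma 1 with $h=|\beta|$ and $h_0=a^2$ to one of the balls in $(*)$. By (\ref{qq}) we obtain $\widetilde Q(w,0)<0$, which contradicts stability. Hence $|\beta|\le a^2$.

For the converse, take the uniform field (\ref{unif}) with $\Phi=ae$ and $0\le h\le a^2$. It solves (\ref{eom}), and a rotation gives $\beta$ any direction. The case $a=0$ is trivial, so let $a>0$.

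The form $Q$ is unchanged when we add to $w$ an infinitesimal gauge transformation $\cD\xi$ of compact support. Taking $\xi=[e,w_4]/a$, we may assume that $w_4$ is parallel to $e$. Then
\[
\sum_i|D_iw_4+[w_i,\Phi]|^2\ge a^2|w^\perp|^2,\qquad
\ip{F_{\mu\nu}}{[w_\mu,w_\nu]}=2h\ip{e}{[w_1,w_2]}\ge-h|w^\perp|^2 .
\]
By (\ref{Q}), $Q(w)\ge(a^2-h)\int|w^\perp|^2\ge0$. This proves (II).

\bigskip\noindent
{\bf The Bogomol'nyi equation implies absolute stability.} For any configuration the Bianchi identity gives
\[
\tfrac12\big(|B|^2+|P|^2\big)=\tfrac12|B\mp P|^2\pm\dv\ip{B}{\Phi}.
\]
A compactly supported perturbation does not change the integral of the last term over a large ball. Thus (a) implies (b).

\bigskip\noindent
{\bf An absolutely stable vacuum is at rest.} Such a vacuum is stable, so (I) applies. Suppose that $\beta\ne0$. Take $\Lambda,\tau,\delta$ from Lemma 1 with $h=|\beta|$ and $h_0=0$. Let $f_R$ be a smooth cut-off equal to $1$ on $U_R$, supported in $U_{2R}$, with $0\le f_R\le1$ and $|\nabla f_R|\le C/R$.

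Replace $\Phi$ by $(1-f_R)\Phi$, and add to $A$ the perturbation $w'$ of Lemma 1 in each ball given by $(*)$. The new Higgs field vanishes on $U_R$, where $A$ has been changed. Its energy in $U_{2R}$ is therefore at most
\[
\int_{U_{2R}}\big(|P|^2+CR^{-2}|\Phi|^2\big)=O(R^{1+2\eta}).
\]
The magnetic energy decreases by at least $\frac12c_\Lambda\delta R^3$. For large $R$ the total energy decreases, a contradiction. So $\beta=0$, and (b) implies (c).

\bigskip\noindent
{\bf A stable vacuum at rest solves the Bogomol'nyi equation.} Assume (c). By (\ref{dens}), $\beta=0$. Then (\ref{asym}) improves the hypothesis on the energy to
\begin{equation}\label{quad}
E(U_R)=O(R^{1+2\eta})=o(R^2).
\end{equation}
This is the growth needed for the test fields of \cite{BL}.

Put $G_i^\pm=B_i\pm P_i$. Eq.~(\ref{boch}) becomes
\begin{equation}\label{G}
\cD^2G_i^\pm=\epsilon_{ijk}[G_j^\pm,G_k^\pm].
\end{equation}
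Extend $G^\pm$ to antisymmetric tensors by $G_{ij}^\pm=\epsilon_{ijk}G_k^\pm$ and $G_{i4}^\pm=\pm G_i^\pm$. Then $2F_{\mu\nu}=G_{\mu\nu}^++G_{\mu\nu}^-$, and (\ref{G}) reads
\[
\cD^2G_{\rho\nu}^+=[G_{\mu\nu}^+,G_{\rho\mu}^+].
\]
Write $G_{\mu\nu}^\pm=(\Sigma_k^\pm)_{\mu\nu}G_k^\pm$, where $\Sigma_k^\pm$ are the antisymmetric 't~Hooft matrices. Each $\Sigma_k^+$ commutes with each $\Sigma_l^-$, and the nine products $\Sigma_k^+\Sigma_l^-$ are symmetric and linearly independent.

The operator associated with $\widetilde Q$ is $(Lw)_\nu=-\cD^2w_\nu+2[F_{\mu\nu},w_\mu]$. For the four fields $w_\nu^\rho=G_{\rho\nu}^+$, $\rho=1,\dots,4$, we find
\[
(Lw^\rho)_\nu=[G_{\mu\nu}^-,G_{\rho\mu}^+]=\sum_{k,l}(\Sigma_k^+\Sigma_l^-)_{\rho\nu}\,[G_l^-,G_k^+]=:T_{\rho\nu}.
\]
The tensor $T_{\rho\nu}$ is symmetric and $G_{\rho\nu}^+$ is antisymmetric, so $\sum_\rho\ip{w^\rho}{Lw^\rho}=0$. By (\ref{cut}) and (\ref{quad}),
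\[
\sum_\rho\widetilde Q(f_Rw^\rho)=4\int|\nabla f_R|^2|G^+|^2\longrightarrow0\qquad(R\to\infty).
\]
Each term is non-negative, so each tends to zero. Let $\xi$ be any smooth compactly supported four-component field. For large $R$, the Cauchy--Schwarz inequality for $\widetilde Q$ gives
\[
\Big|\int\ip{Lw^\rho}{\xi}\Big|^2\le\widetilde Q(f_Rw^\rho)\,\widetilde Q(\xi)\longrightarrow0 .
\]
Therefore $T=0$, that is,
\begin{equation}\label{comm}
[G_k^+,G_l^-]=0\qquad\text{for all }k,l .
\end{equation}

Suppose that $G^-\not\equiv0$. By (\ref{G}), locally $|\Delta G^-|\le C(|\nabla G^-|+|G^-|)$. A solution of such an inequality that vanishes on an open set vanishes identically \cite{Ar}. So $G^-\ne0$ on a dense set.

At a point of this set, (\ref{comm}) shows that all $G_k^+$ are parallel to one non-zero vector of $su(2)$. By continuity, $[G_j^+,G_k^+]=0$ everywhere. Now (\ref{G}) gives $\Delta|G^+|^2=2|\cD G^+|^2\ge0$. By the mean value inequality and (\ref{quad}),
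\[
|G^+(x)|^2\le CR^{-3}E(U_R(x))\longrightarrow0 .
\]
Thus either $G^-\equiv0$ or $G^+\equiv0$, which is (\ref{bog}). So (c) implies (a), and the Theorem is proved.

\section{Discussion.}

We have shown that, in the class (\ref{growth}), the potentiality condition of \cite{L1} is equivalent to Landau's criterion for excitations of arbitrary size. The vacua satisfying it carry an exactly potential gauge invariant field, since (\ref{bog}) gives
\[
\ip{B}{\Phi}=\pm\tfrac12\nabla|\Phi|^2 .
\]

The role of the flow velocity is played by the vector $\beta$, which exists for every stable vacuum in this class. Its critical value is $a^2$. With canonically normalized fields this is $m_W^2/g$, where $m_W=ga$. Stable vacua with $\beta\ne0$ are only metastable, like persistent currents in helium~II: small local excitations do not lower their energy at second order, but some large excitation always lowers it.

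\medskip
Two questions remain open here. First, the stable vacua with $\beta\ne0$ are described only asymptotically, by (\ref{asym}). We have not shown that they are exactly uniform. Natural non-uniform solutions in an external field are the monopole--antimonopole sphalerons found numerically in \cite{HR}, and these are saddle points.

Second, the restriction $\gamma<1/2$ is essential to our proof, in particular for Liouville's theorem and for (\ref{quad}). We do not know whether it is necessary. It excludes monopole walls, whose Higgs field grows linearly.

All the results concern the classical theory with $\lambda=0$; no choice of quantization enters them.

\begin{thebibliography}{99}
\bibitem{L1} L.~D.~Lantsman, \emph{Superfluid properties of BPS monopoles}, arXiv:hep-th/0605074.
\bibitem{L2} L.~D.~Lantsman, \emph{Superfluidity of Minkowskian Higgs vacuum with BPS monopoles quantized by Dirac may be described as Cauchy problem to Gribov ambiguity equation}, arXiv:hep-th/0607079.
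\bibitem{Bog} E.~B.~Bogomol'nyi, Sov. J. Nucl. Phys. {\bf 24} (1976) 449.
\bibitem{Lan} L.~D.~Landau, J. Phys. USSR {\bf 5} (1941) 71.
\bibitem{CK} S.~Cherkis and A.~Kapustin, Commun. Math. Phys. {\bf 218} (2001) 333.
\bibitem{T82} C.~H.~Taubes, Commun. Math. Phys. {\bf 86} (1982) 257, 299.
\bibitem{T83} C.~H.~Taubes, \emph{Stability in Yang--Mills theories}, Commun. Math. Phys. {\bf 91} (1983) 235.
\bibitem{BL} J.-P.~Bourguignon and H.~B.~Lawson, Commun. Math. Phys. {\bf 79} (1981) 189.
\bibitem{St} M.~Stern, \emph{Geometry of minimal energy Yang--Mills connections}, arXiv:0808.0667.
\bibitem{Ba} M.~Badran, \emph{Stable solutions in the abelian Higgs model}, arXiv:2609.11647.
\bibitem{LW} Y.~Liu, T.~Luo, K.~Wang, J.~Wei, Y.~Wei and K.~Wu, \emph{Stable De Giorgi conjecture of the Allen--Cahn equation in $\R^3$}, arXiv:2609.21680.
\bibitem{NO} N.~K.~Nielsen and P.~Olesen, Nucl. Phys. B {\bf 144} (1978) 376.
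\bibitem{AO} J.~Ambj\o rn and P.~Olesen, Nucl. Phys. B {\bf 315} (1989) 606.
\bibitem{GS} A.~Gardner and I.~M.~Sigal, \emph{Instability of electroweak homogeneous vacua in strong magnetic fields}, arXiv:2211.00769.
\bibitem{Uh} K.~Uhlenbeck, Commun. Math. Phys. {\bf 83} (1982) 31.
\bibitem{We} K.~Wehrheim, \emph{Uhlenbeck Compactness}, EMS, 2004, Theorem A.
\bibitem{HL} Q.~Han and F.~Lin, \emph{Elliptic Partial Differential Equations}, 2nd ed., AMS, 2011.
\bibitem{Ar} N.~Aronszajn, J. Math. Pures Appl. {\bf 36} (1957) 235.
\bibitem{HR} D.~L.-J.~Ho and A.~Rajantie, \emph{Classical production of 't~Hooft--Polyakov monopoles from magnetic fields}, arXiv:1911.06088.
\end{thebibliography}
\end{document}
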